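\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\m{\mathfrak{m}}
\def\ep{\epsilon}
\def\rat{\dashrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\title[Extension from canonical fibers]{Extension of sections from canonical fibers and deformations of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
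We strengthen the extension theorem of de Fernex and Hacon for adjoint Weil divisors. Its hypotheses on $\Q$-factoriality, N\'eron--Severi spaces and bigness can all be removed. The boundary may be log canonical and need not deform, and the base may be any reduced scheme of finite type. For $\Q$-factorial Fano varieties the theorem holds over non-reduced bases as well if all exceptional discrepancies are at least $1$, and this bound is optimal. As an application, we prove that the Mori chamber decomposition of a smooth Fano fivefold is invariant under deformation.
\end{abstract}

\maketitle

\section{Introduction}

Siu's theorem \cite{Siu98,Siu02} says that in a smooth projective family $f\colon X\to T$ over an affine curve, every pluricanonical form on a fiber $X_0$ extends to $X$. Fibers with canonical singularities were treated by Kawamata, Nakayama and Takayama \cite{Kaw99,Nak,Tak}.

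In order to deform Cox rings of Fano varieties, de Fernex and Hacon proved an extension theorem for $\Q$-Cartier Weil divisors $L$ such that $L|_{X_0}\equiv k(K_X+D)|_{X_0}$ with $k>1$ \cite[Theorem~1.1]{dFH}. There $D$ is a boundary on $X$ such that $D|_{X_0}-aK_{X_0}$ is ample for some $a>-1$. They also assume that $X_0$ is $\Q$-factorial, that $N^1(X/T)\to N^1(X_0)$ is onto, that $(X_0,D|_{X_0})$ is both canonical and Kawamata log terminal, and that $D|_{X_0}$ or $K_{X_0}+D|_{X_0}$ is big.

Our first result needs much less. Here $f\colon X\to T$ is a flat projective morphism from a normal variety to a smooth affine curve.

\begin{thm}\label{intro:ext}
Assume that $X_0$ has canonical singularities, and let $L$ be a $\Q$-Cartier Weil divisor on $X$ whose support does not contain $X_0$. Suppose that there are an effective $\Q$-divisor $D_0$ on $X_0$ and rational numbers $k>1$ and $a>-1$ such that:
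\begin{enumerate}
\item $(X_0,D_0)$ is log canonical and $L|_{X_0}\equiv k(K_{X_0}+D_0)$;
\item $D_0-aK_{X_0}$ is nef;
\item one of the divisors $D_0-aK_{X_0}$, $D_0$ and $K_{X_0}+D_0$ is big.
\end{enumerate}
Then $H^0(X,\O_X(L))\to H^0(X_0,\O_{X_0}(L|_{X_0}))$ is surjective.
\end{thm}

If $D_0-aK_{X_0}$ is ample, as in \cite{dFH}, then (2) and (3) are automatic. All three conditions concern the central fiber alone; in particular, $D_0$ is not required to come from $X$. Theorem~\ref{thm:ext} is a more general form of the result, Corollary~\ref{cor:reduced} allows any reduced base, and Remark~\ref{rmk:sharp} discusses the remaining hypotheses.

Among the related results, Ein and Popa \cite[Theorem~F]{EP} treat Cartier divisors $k(K_X+A+\Delta)$, with $k$ an integer and $A$ relatively nef and big. Hacon, M\textsuperscript{c}Kernan and Xu \cite[Theorem~1.8]{HMX} treat log smooth families. In both cases the boundary is defined on the total space. Totaro \cite[Theorem~6.1]{Tot} weakened $\Q$-factoriality for terminal Fano varieties, and Koll\'ar \cite{Kol21} proved the invariance of plurigenera for non-projective deformations of varieties of general type.

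As in \cite{KM92,dFH,Kol21}, we compare the minimal model program of the family with that of a fiber. We run the program for an auxiliary ample boundary. The divisor $D_0$ is used only to get a vanishing theorem on the last central fiber, which is why it does not have to deform.

It is natural to ask whether the base has to be reduced. For Fano varieties, this asks whether the flatness of Cox rings established in \cite{dFH,Tot} holds also along obstructed infinitesimal deformations. (Under depth conditions on the Cox ring, such comparisons are made in \cite{CK}.) We find the optimal bound on discrepancies that guarantees a positive answer (cf.\ Theorem~\ref{thm:artin} and Proposition~\ref{prop:example}).

\begin{thm}\label{intro:artin}
Let $X_0$ be a $\Q$-factorial Fano variety all of whose exceptional discrepancies are at least $1$, for instance a Gorenstein terminal one. Let $X\to S$ be a flat projective deformation of $X_0$ over a possibly non-reduced base, and let $\LL$ be an $S$-flat coherent sheaf restricting to $\O_{X_0}(L_0)$ for a Weil divisor $L_0$. Then every section of $\O_{X_0}(L_0)$ extends over a neighborhood of $0\in S$.

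The statement becomes false if $1$ is replaced by any smaller number.
\end{thm}

We finally turn to Mori chamber decompositions of moving cones. These are locally constant in families of $\Q$-factorial Gorenstein terminal Fano varieties of dimension at most four \cite[Theorem~1.3]{dFH}. Totaro found a counterexample of dimension five with a single node \cite[Theorem~2.1]{Tot}. We show that the singularity is needed.

\begin{thm}\label{intro:five}
The Mori chamber decomposition is locally constant in every smooth family of Fano fivefolds over a smooth curve.
\end{thm}

The last step of the proof follows Wi\'sniewski's argument for nef cones \cite{Wis}. We do not settle the question for Fano manifolds of dimension six or more.

\section{Notation and conventions}

Schemes are of finite type over $\C$, and our terminology is that of \cite{KM}. The log discrepancy of a divisor $E$ over $X$ is denoted by $a_E(X)$. Following \cite{dFH}, we call $X$ \emph{$1$-canonical} if $a_E(X)\ge2$ for every exceptional $E$. Such a variety is terminal, hence smooth in codimension two. Divisors $M$ on a family are chosen with support not containing $X_0$, and we write $M_0=M|_{X_0}$.

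Let $f\colon X\to S$ be flat and projective, let $0\in S$ be a closed point, and let $\LL$ be coherent and $S$-flat. We say that \emph{sections extend} if $(f_*\LL)_0\to H^0(X_0,\LL|_{X_0})$ is onto. In that case $f_*\LL$ is locally free and commutes with base change near $0$ \cite[III.12.11]{Har}.

We use the following standard facts. In the first two, $(X,\Delta)$ is klt and $M$ is a $\Q$-Cartier Weil divisor.
\begin{itemize}
\item[(F1)] The sheaf $\O_X(M)$ is Cohen--Macaulay \cite[Corollary~5.25]{KM}. Hence its $H^i$ does not change when a closed set of codimension at least $i+2$ is removed.
\item[(F2)] If $g\colon X\to Y$ is projective and $M-K_X-\Delta$ is nef and big over $Y$, then $R^ig_*\O_X(M)=0$ for $i>0$ \cite[1-2-5 and 1-2-6]{KMM}.
\item[(F3)] Let $X\to T$ be flat and projective over a smooth curve, with $X_0$ canonical. After shrinking $T$, the space $X$ is normal, $K_X$ is $\Q$-Cartier, and $(X,X_0)$ is plt \cite[Proposition~3.5]{dFH}.
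\end{itemize}

\section{Birational contractions in families}

Let $\phi\colon X\rat X'$ be a birational contraction between $\Q$-factorial varieties that are projective over an affine variety $T$, possibly a point. Let $B\subset X'$ be the closed set where $\phi^{-1}$ is not a local isomorphism. Fix a common resolution $p\colon W\to X$, $q\colon W\to X'$. For a $\Q$-divisor $M$ on $X$, put
$$
M'=\phi_*M,\qquad \delta(M)=p^*M-q^*M'.
$$
The divisor $\delta(M)$ is $q$-exceptional, is supported in $q^{-1}(B)$, and depends linearly on the $\Q$-linear equivalence class of $M$. If $M$ is nef over $T$, then $\delta(M)\le0$ by the negativity lemma \cite[Lemma~3.39]{KM}. The coefficient of $E$ in $\delta(K_X)$ is $a_E(X')-a_E(X)$.

We call $\phi$ \emph{negative} if $\delta(K_X+\Gamma)\ge0$ for some ample $\Q$-divisor $\Gamma$. This holds for any sequence of steps of a $(K_X+\Gamma)$-minimal model program. If $-K_X$ is ample, it holds for every $\phi$, with $\Gamma=-K_X$.

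\begin{lem}\label{lem:support}
If $\phi$ is negative, then $\delta(K_X)$ is effective and its support is $q^{-1}(B)$.
\end{lem}

\begin{proof}
We have $\delta(K_X)\ge-\delta(\Gamma)\ge0$. By \cite[Lemma~3.39(2)]{KM}, the support of $\delta(\Gamma)$ is $q^{-1}(B_1)$ for a closed set $B_1\subseteq B$. Outside $B_1$, the divisor $p^*\Gamma$ is trivial on the fibers of $q$, so $p$ contracts them and $\phi^{-1}$ is a morphism. This morphism contracts no divisor and its target is $\Q$-factorial, so it is an open embedding. Thus $B_1=B$.
\end{proof}

\begin{prop}\label{prop:fiber}
Suppose that $T$ is a smooth curve, the fiber $X_0$ is a variety with canonical singularities, $(X,X_0)$ is plt, and $\phi$ is negative. Then:
\begin{enumerate}
\item The fiber $X_0'$ is normal and birational to $X_0$, and $(X',X'_0)$ is plt.
\item We have $a_E(X'_0)\ge a_E(X_0)$ for every divisor $E$ over $X_0'$, with strict inequality if the center of $E$ lies in $B$.
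\item The set $B\cap X'_0$ has codimension at least two in $X_0'$, and $\phi_0\colon X_0\rat X_0'$ is a birational contraction.
\end{enumerate}
\end{prop}

\begin{proof}
Both $X_0$ and $X_0'$ are pulled back from $T$, so $X_0'=\phi_*X_0$ and $\delta(X_0)=0$. Hence $\delta(K_X+X_0)\ge0$, and $(X',X_0')$ is plt. Normality follows from \cite[Proposition~5.51]{KM}.

Let $W_0\subset W$ be the proper transform of $X_0$. By adjunction, $a_E(X_0')-a_E(X_0)$ is the order along $E$ of $\delta(K_X)|_{W_0}$. So (2) follows from Lemma~\ref{lem:support}. A prime divisor $E\subset X_0'$ contained in $B$ would satisfy $1=a_E(X_0')>a_E(X_0)\ge1$. This proves (3).
\end{proof}

In particular, for every $M$ the divisor $\delta(M)|_{W_0}$ is exceptional over $X_0'$, and $\phi_{0*}M_0=M'_0$.

\section{Extension of sections of adjoint divisors}

The proof of Theorem~\ref{intro:ext} uses only two numerical properties of $L|_{X_0}$.

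\begin{defi}\label{def:adj}
A $\Q$-Cartier Weil divisor $L_0$ on a projective variety $X_0$ with canonical singularities is \emph{of adjoint type} if:
\begin{itemize}
\item[(i)] $L_0-cK_{X_0}$ is nef for some rational $c>0$, and
\item[(ii)] $\lambda L_0-K_{X_0}-\Delta$ is ample for some rational $\lambda\in[0,1]$ and some klt pair $(X_0,\Delta)$.
\end{itemize}
\end{defi}

If $X_0$ is Fano, then every $\Q$-Cartier Weil divisor is of adjoint type: take $c\gg0$, $\lambda=0$ and $\Delta=0$.

\begin{thm}\label{thm:ext}
Let $f\colon X\to T$ be a flat projective morphism from a normal variety to a smooth affine curve, and assume that $X_0$ has canonical singularities. If $L$ is a $\Q$-Cartier Weil divisor on $X$ and $L_0$ is of adjoint type, then
$$
H^0(X,\O_X(L))\to H^0(X_0,\O_{X_0}(L_0))
$$
is surjective.
\end{thm}

\begin{proof}
We may assume that the target is nonzero. As $T$ is affine, we are free to shrink it around $0$. So we can assume that the conclusions of (F3) hold and that the point $0$ is cut out by a function $t$.

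Let $\mu\colon\widetilde X\to X$ be a small $\Q$-factorialization \cite[Corollary~1.4.3]{BCHM}. The pair $(\widetilde X,\widetilde X_0)$ is plt, so $\widetilde X_0$ is normal. It is crepant over $X_0$, hence canonical. The divisor $\mu^*L$ is integral, and pulling back changes neither space of sections. Condition (i) is preserved. The ample divisor in (ii) pulls back to a nef and big one, which becomes ample after a small enlargement of the boundary. We may therefore assume that $X$ is $\Q$-factorial.

Since ampleness is open, we can take $\lambda<1$. Put $\theta=1-\lambda>0$. Choose an ample $\Q$-divisor $H$ on $X$ so small that $\lambda L_0-K_{X_0}-\Delta-\theta H_0$ is ample, and put $P=L+H$. After adding to $\Delta$ a general effective representative of this ample class, we have a klt pair with
\begin{equation}\label{eq:boundary}
K_{X_0}+\Delta\sim_\Q\lambda L_0-\theta H_0=L_0-\theta P_0 .
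\end{equation}

By (i), the divisor $P_0-cK_{X_0}$ is ample. After shrinking $T$ we can thus write $P\sim_\Q c(K_X+\Gamma)$, with $\Gamma$ ample and $(X,\Gamma)$ klt. By \cite[Corollary~1.4.2]{BCHM}, a $(K_X+\Gamma)$-minimal model program with scaling over $T$ terminates. It gives a negative birational contraction $\phi\colon X\rat X'$, to which Proposition~\ref{prop:fiber} applies. From $\delta(P)\ge0$ and $\delta(H)\le0$ we get
\begin{equation}\label{eq:delta}
\delta(L)\ge0,\qquad \delta(\lambda L-\theta H)\ge0 .
\end{equation}
The divisors $\delta(L)$ and $\delta(L)|_{W_0}$ are effective, and exceptional over $X'$ and $X_0'$ respectively. Hence, as spaces of rational functions,
$$
H^0(X,\O(L))=H^0(X',\O(L')),\qquad H^0(X_0,\O(L_0))=H^0(X'_0,\O(L_0')).
$$
It is therefore enough to prove the surjectivity on $X'$.

The divisor $P_0$ is big, and so is $P_0'=\phi_{0*}P_0$. If the program had ended with a Mori fiber space, then $X_0'$ would be covered by $P'$-negative curves, which is impossible. Thus $P_0'$ is nef and big.

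Let $\Delta'=\phi_{0*}\Delta$. By \eqref{eq:boundary},
$$
L_0'-(K_{X_0'}+\Delta')\sim_\Q\theta P_0' .
$$
Moreover, the pull-back of $K_{X_0}+\Delta$ to $W_0$ exceeds that of $K_{X_0'}+\Delta'$ by $\delta(\lambda L-\theta H)|_{W_0}$, which is effective by \eqref{eq:delta}. So $(X_0',\Delta')$ is klt, and (F2) gives
\begin{equation}\label{eq:van}
H^1(X_0',\O(L_0'))=0 .
\end{equation}

By (F1), the sheaf $\O_{X'}(L')|_{X'_0}$ is Cohen--Macaulay. It agrees with $\O_{X_0'}(L_0')$ on the smooth locus of $X_0'$, hence everywhere. We obtain an exact sequence
$$
0\to\O_{X'}(L')\xrightarrow{\ t\ }\O_{X'}(L')\to\O_{X_0'}(L_0')\to0 .
$$
By \eqref{eq:van}, multiplication by $t$ is surjective on the finite $\O(T)$-module $H^1(X',\O(L'))$. It is therefore injective, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:ext}]
Put $M=K_{X_0}+D_0$ and $N=D_0-aK_{X_0}$. Then
$$
M=(1+a)K_{X_0}+N,\qquad (1+a)D_0=aM+N .
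$$
The first identity gives (i), with $c=k(1+a)$.

We may assume that $L_0$ has a nonzero section, so that $M$ is pseudo-effective. Then $M+N$ is big. This is clear if $M$ or $N$ is big, and it follows from the second identity if $D_0$ is big. Write $M+N\sim_\Q A+E$ with $A$ ample and $E$ effective.

For rational $0<\ep'\ll\ep\ll1$, the boundary $\Delta=(1-\ep)D_0+\ep'E$ is klt, and
$$
\lambda L_0-K_{X_0}-\Delta\equiv
\Big(\lambda k-1+\frac{\ep a}{1+a}-\ep'\Big)M+\Big(\frac{\ep}{1+a}-\ep'\Big)N+\ep'A .
$$
The coefficient of $M$ vanishes for some $\lambda$ close to $1/k$, hence in $(0,1)$. For this $\lambda$ the right side is ample. So (ii) holds, and Theorem~\ref{thm:ext} applies.
\end{proof}

\begin{cor}\label{cor:reduced}
Let $f\colon X\to S$ be flat and projective, with $S$ reduced and $X_0$ canonical. Let $\LL$ be an $S$-flat coherent sheaf with $\LL|_{X_0}\cong\O_{X_0}(L_0)$, where $L_0$ is of adjoint type. Assume that, on the locus where $f$ is smooth, a positive tensor power of $\LL$ is the restriction of a line bundle on $X$. Then sections extend.
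\end{cor}

\begin{proof}
Let $(T,0)\to(S,0)$ be a map from a smooth curve. Near $X_0$, the space $X_T$ is normal by (F3), and $\LL_T$ is Cohen--Macaulay of rank one by (F1) and flatness. So $\LL_T\cong\O(L)$ for a Weil divisor $L$, which is $\Q$-Cartier by assumption.

By Theorem~\ref{thm:ext}, the upper semicontinuous function $s\mapsto h^0(\LL|_{X_s})$ is constant near $0$ along every such curve. It is thus constant near $0\in S$, and we conclude by Grauert's theorem.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Standard examples (cf.\ \cite{dFH,Tot}) show that Theorem~\ref{thm:ext} fails if $X_0$ is only klt, if $L$ is not $\Q$-Cartier, or if either (i) or (ii) is omitted.
\begin{enumerate}
\item Take a $\Q$-Gorenstein smoothing $Y\to T$ of $\P(1,1,4)$ to $\P^2$. Let $\pi\colon X\to Y$ be the blow-up of a section through the smooth locus, with exceptional divisor $E$. Then $X_0$ is a klt Fano surface. The divisor $-\pi^*K_Y-6E$ has a section on $X_0$, given by six times a ruling, and none on the other fibers.
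\item When $\P^1\times\P^1$ degenerates to a quadric cone, $\O(2,0)$ specializes to $\O(1)$, and $h^0$ jumps from $3$ to $4$.
\item The negative curve on $\mathbb F_2$ satisfies (ii), but it does not deform to $\P^1\times\P^1$.
\item On a curve $C$ of positive genus, $K_C$ satisfies (i), but $h^0$ drops when $K_C$ moves in $\Pic(C)$.
\end{enumerate}
The last example also shows that Theorem~\ref{intro:ext} fails without its condition (3) (in genus one), and for $k=1$ (in higher genus).
\end{rmk}

\section{Deformations over non-reduced bases}

Over an Artinian ring we cannot run a minimal model program on the total space. We look instead for an open subset of $X_0$ on which the obstructions vanish.

\begin{lem}\label{lem:codim3}
Let $X_0$ be projective, $\Q$-factorial and $1$-canonical, and let $\phi\colon X_0\rat X'$ be a negative small $\Q$-factorial modification. Then $X'$ is $1$-canonical, and $B$ has codimension at least three. The set $U=X'_{\rm reg}\smallsetminus B$ is also an open subset of $X_0$, with complement of codimension at least two, and
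$$
H^1(U,\O(M))=H^1(X',\O(M'))
$$
for every Weil divisor $M$ on $X_0$.
\end{lem}

\begin{proof}
The two varieties have the same exceptional divisors. By Lemma~\ref{lem:support}, these satisfy $a_E(X')\ge2$, with strict inequality when the center lies in $B$. Thus $X'$ is smooth in codimension two. Blowing up a codimension two component of $B$ would give $a_E(X')=2$, so there is none. The last assertion follows from (F1).
\end{proof}

\begin{thm}\label{thm:artin}
Let $X_0$ be a $\Q$-factorial $1$-canonical projective variety and $L_0$ a Weil divisor on it. Assume that either
\begin{enumerate}
\item $L_0$ is of adjoint type and its class lies in the closed moving cone, or
\item $X_0$ is Fano.
\end{enumerate}
Then sections extend for every flat projective deformation $X\to S$ of $X_0$ and every $S$-flat coherent sheaf $\LL$ with $\LL|_{X_0}\cong\O_{X_0}(L_0)$.
\end{thm}

\begin{proof}
By the theorem on formal functions and the Mittag-Leffler property, we may assume that $S$ is the spectrum of a local Artinian ring with maximal ideal $\m$. Then $\LL$ and $\m\LL$ are iterated extensions of copies of $\O_{X_0}(L_0)$.

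Let $U\subseteq X_0$ be an open set whose complement has codimension at least two. By (F1) we have $H^0(U,\LL)=H^0(X,\LL)$, so it suffices to lift sections over $U$. This is possible if $H^1(U,\O(L_0))=0$, because then $H^1(U,\m\LL)=0$.

In case (1), choose $H$, $P$, $\Delta$ and $\Gamma$ on $X_0$ as in the proof of Theorem~\ref{thm:ext}, and run a $(K_{X_0}+\Gamma)$-minimal model program with scaling. As $P$ is in the interior of the moving cone, this is a sequence of flips $X_0\rat X'$, and $P'$ is nef and big. As before, $(X',\Delta')$ is klt and $L_0'-K_{X'}-\Delta'\sim_\Q\theta P'$. So $H^1(X',\O(L_0'))=0$, and Lemma~\ref{lem:codim3} provides the required $U$.

In case (2), let $V$ be the smooth locus of $X_0$ and $V_S\subseteq X$ the corresponding open subscheme. We claim that $\Pic(V_S)\to\Pic(V)$ is bijective; the argument is Totaro's \cite[proof of Theorem~4.1]{Tot}. The exponential identifies $\m\O_X$ with $1+\m\O_X$. The map is injective because $H^1(V,\O)=H^1(X_0,\O)=0$. Its cokernel embeds in the vector space $H^2(V,\m\O_X)$. The cokernel is also torsion, because $X_0$ is $\Q$-factorial and $H^2(X_0,\O)=0$. Hence it is zero.

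Every nonzero section of $\O(L_0)$ is, up to a scalar, a product of sections defining prime divisors. By the claim it is enough to lift each factor, over some open set $U\subseteq V$ as above. By Lemma~\ref{lem:codim3}, it thus suffices to find, for each prime divisor $D$, a small $\Q$-factorial modification $X'$ of $X_0$ with
$$
H^1(X',\O(D'))=0.
$$

The variety $X_0$ is a Mori dream space \cite[Corollary~1.3.2]{BCHM}, so we can run a $D$-minimal model program \cite[Proposition~1.11]{HK}. After finitely many flips we reach an $X'$ on which either $D'$ is nef, or $D'$ is the exceptional divisor of a $D'$-negative extremal contraction $\psi\colon X'\to Z$. Both $X'$ and $Z$ are of Fano type. In the first case the vanishing follows from (F2).

In the second case, (F2) gives $H^1(Z,\O_Z)=0$. A general curve contracted by $\psi$ is not contained in $B$. It is $K_{X'}$-negative, since $\delta(K_{X_0})$ is effective and supported over $B$. Thus $K_{X'}=\psi^*K_Z+bD'$ with $b>0$, and $Z$ is terminal.

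If $\psi(D')$ has codimension two, then $Z$ is smooth at its generic point, so $b$ is a positive integer. Then $D'-K_{X'}\equiv_Z(1-b)D'$ is $\psi$-nef. By (F2) we get $H^1(X',\O(D'))=H^1(Z,\O_Z)=0$.

If $\psi(D')$ has codimension at least three, let $j\colon X'\smallsetminus D'\to X'$ be the inclusion, which is an affine morphism. By (F1),
$$
H^1(X',j_*\O)=H^1(Z\smallsetminus\psi(D'),\O)=0.
$$
It remains to see that $j_*\O/\O(D')$ has no sections. A nonzero section has a pole of some order $e\ge2$ along $D'$. If $mD'$ is Cartier, then the $m$-th powers of its local representatives define a nonzero section of $\O(meD')|_{D'}$. This is impossible, as $D'$ is covered by $D'$-negative curves.
\end{proof}

The next examples show that the bound on discrepancies is optimal in both cases. They complete the proof of Theorem~\ref{intro:artin}.

\begin{prop}\label{prop:example}
For every integer $r\ge2$ there is a $\Q$-factorial Fano variety $X_0$ with $a_E(X_0)\ge2-1/r$ for all exceptional $E$, together with a movable Weil divisor $L_0$ and a flat projective deformation of $(X_0,\O(L_0))$ over $\C[\ep]/(\ep^2)$ for which sections do not extend.
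\end{prop}

\begin{proof}
Put $d=r^2+r+1$ and $n=2r^2$. Grade a polynomial ring $Q$ by $\Z^2$ as follows:
$$
\begin{array}{c|ccccc}
\text{variables}&u_1&u_2&x_1,\dots,x_{d-1}&y&z_0,\dots,z_n\\ \hline
\text{degree}&(1,0)&(r,0)&(-1,1)&(-r-1,r)&(0,1)
\end{array}
$$
Let $Y$ be the quotient of $\{u\ne0,\ (x,y,z)\ne0\}$ by $(\C^*)^2$. It is a projective simplicial toric variety whose nef cone is spanned by $(1,0)$ and $(0,1)$. The order of each stabilizer divides $r^2$. Let $X_0\subset Y$ be defined by
$$
g=x_1^d+\dots+x_{d-1}^d+u_2y^{r+1}z_0,\qquad \deg g=(-d,d).
$$

The elements $y$ and $z_0$ are prime in $R=Q/(g)$, and inverting them gives a localized polynomial ring. So $R$ is factorial, and $X_0$ is normal and $\Q$-factorial. The action is free wherever at least two of $u_1$, $x$ and $z$ are nonzero, hence in codimension one on $X_0$. By adjunction, $-K_{X_0}$ has degree $(1,r+n)$, so $X_0$ is Fano.

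\emph{Discrepancies.} The exponent vectors of the monomials of $g$ are linearly independent, so $g$ is nondegenerate for its Newton polytope. A suitable toric resolution of $Y$ therefore gives a resolution of $X_0$ that is transversal to all orbits. It suffices to bound $a_E(X_0)$ for the exceptional divisors $E$ of this resolution. Indeed, once these have nonnegative discrepancy, all other exceptional divisors have $a_E\ge2$.

Such an $E$ is a component of the trace of a toric divisor, with valuation $v$. Let $\nu_i,\alpha_i,\beta,\zeta_j\in\Q_{\ge0}$ be the values of $v$ on the divisors defined by $u_i,x_i,y,z_j$, and put $\alpha=\min\alpha_i$. Then
$$
a_E(X_0)=\nu_1+\nu_2+\sum_i\alpha_i+\beta+\sum_j\zeta_j-\min\{d\alpha,\ \nu_2+(r+1)\beta+\zeta_0\}.
$$
By the definition of $Y$, one of the $\nu_i$ is zero, and so is one of $\alpha,\beta,\zeta_0,\dots,\zeta_n$.

If all the $\zeta_j$ are positive, then each is at least $1/r^2$, and $\alpha=0$ or $\beta=0$. In either case $a_E(X_0)\ge\zeta_1+\dots+\zeta_n\ge2$.

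Suppose then that some $\zeta_j=0$. If $\alpha=0$, the center of $E$ meets $\{x\ne0,\ z\ne0\}$, where $X_0$ is smooth, so $a_E(X_0)\ge2$. Let $\alpha>0$. The valuation $v$ takes integer values on the rational functions $u_2/u_1^r$, $u_1x_i/z_j$ and $u_1^{r+1}y/z_j^r$. It follows that
$$
\nu_1,\alpha\in\tfrac1r\Z,\qquad \nu_1+\alpha\in\Z,\qquad (r+1)\alpha-\beta\in\Z .
$$
Since $d-1=r(r+1)$, the formula above gives
$$
a_E(X_0)\ge\nu_1+\max\big\{\beta-\alpha,\ r\big((r+1)\alpha-\beta\big)\big\}.
$$
If $\beta<(r+1)\alpha$, this is at least $r\ge2$. Otherwise it is at least
$$
\nu_1+r\alpha=(\nu_1+\alpha)+(r-1)\alpha\ge2-1/r.
$$

\emph{The deformation.} Let $\ep^2=0$. The substitution $y\mapsto y+\ep z_0^r/(u_1u_2)$ preserves degrees and takes $g$ to
$$
g_1=g+\ep(r+1)y^rz_0^{r+1}/u_1 .
$$
It therefore glues $\Spec Q_{u_2}[\ep]/(g)$ to $\Spec Q_{u_1}[\ep]/(g_1)$ over $\{u_1u_2\ne0\}$. Removing $\{x=y=z=0\}$ and dividing by the torus, we get a flat deformation of $X_0$. It is projective since $H^2(X_0,\O)=0$.

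The functions of degree $(-r-1,r+1)$ form a flat sheaf $\LL$ on this deformation, whose restriction to $X_0$ is a divisorial sheaf $\O(L_0)$. The sections $x_i^{r+1}$ show that $L_0$ is movable.

A lift of the section $yz_0$ would have the form $yz_0+\ep h_i$ on $\{u_i\ne0\}$, with $h_i\in R_{u_i}$ and
$$
h_1-h_2=z_0^{r+1}/(u_1u_2).
$$
As $u_1,u_2$ is a regular sequence in $R$, this forces $z_0^{r+1}\in(u_1,u_2)$. But $R/(u_1,u_2)=\C[x,y,z]/(\sum x_i^d)$, so there is no lift.
\end{proof}

\section{Mori chamber decompositions of Fano fivefolds}

In this section we prove Theorem~\ref{intro:five}. Let $X\to T$ be a smooth family of Fano fivefolds over a smooth affine curve. By \cite[Proposition~6.5 and Theorem~6.8]{dFH}, after a base change we can identify $N^1(X/T)$ with $N^1(X_t)$ and $\Mov(X/T)$ with $\Mov(X_t)$, for every $t$. By \cite[Corollary~1.3.2]{BCHM}, this cone is the union of finitely many polyhedral cones $\Nef(X'/T)$, where $\phi\colon X\rat X'$ runs over the small $\Q$-factorial modifications over $T$. Each $\phi$ is negative. We write $B'\subset X'$ for the set where $\phi^{-1}$ is not a local isomorphism.

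\begin{lem}\label{lem:five}
For every such $X'$ and every point $0\in T$, the following hold.
\begin{enumerate}
\item The maps $\phi$ and $\phi^{-1}$ are local isomorphisms at all codimension one points of $X_0$ and $X_0'$, respectively.
\item We have $\dim(B'\cap X_0')\le2$, and $X'$ is smooth at the generic point of every surface in $B'\cap X_0'$.
\item If $C\subset X_0'$ is a curve not contained in $B'$, then $-K_{X'}\cdot C\ge1$. The inequality is strict if $C$ meets $B'$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\phi^{-1}$, (1) is Proposition~\ref{prop:fiber}. Let $L$ be the transform on $X$ of an ample divisor on $X'$. Its class is interior to the moving cone, so the stable base locus of $L_0$ contains no divisor. By Theorem~\ref{thm:ext}, this locus is the intersection of $X_0$ with the stable base locus of $L$. Outside the latter, $\phi$ is a small morphism to a $\Q$-factorial variety, hence an open embedding. This proves (1).

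By (1) and Proposition~\ref{prop:fiber}, the variety $X_0'$ is $1$-canonical, and divisors centered in $B'\cap X_0'$ have log discrepancy greater than $2$. As in Lemma~\ref{lem:codim3}, this gives the bound on the dimension. Over every singular point of a terminal threefold there is a divisor of log discrepancy at most $2$ \cite{Kaw93,Mar}. Cutting with two general hyperplanes, we see that $X_0'$ is smooth at the generic point of any surface in $B'\cap X_0'$. The same then holds for $X'$.

For (3), take $W$ to be isomorphic to $X'$ over $X'\smallsetminus B'$, and let $\widetilde C\subset W$ be the transform of $C$. Then
$$
-K_{X'}\cdot C=-p^*K_X\cdot\widetilde C+\delta(K_X)\cdot\widetilde C .
$$
The first term is a positive integer, and we conclude by Lemma~\ref{lem:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:five}]
By the lemma, $X_t'$ is a small modification of $X_t$. It is $\Q$-factorial, since every divisor class on it has a multiple coming from $X'$. So $\Nef(X_t')$ is a Mori chamber of $X_t$ containing $\Nef(X'/T)$, and we have to show that these two cones are equal.

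A facet of $\Nef(X'/T)$ that is not on the boundary of the moving cone defines a small contraction $\psi\colon X'\to Z$, with flip $\psi^+\colon X^+\to Z$. It suffices to show that $\Ex(\psi)$ maps onto $T$. Suppose that it does not. After shrinking $T$, both exceptional loci are nonempty and lie over a single point $0$. Exchanging $X'$ and $X^+$ if necessary, we may assume that $K_{X^+}$ is nef over $Z$.

\emph{Step 1: dimensions.} By parts (2) and (3) of Lemma~\ref{lem:five}, the set $\Ex(\psi^+)$ lies in $B^+$ and has dimension at most two. The map $X'\rat X^+$ is not a local isomorphism at any point of $\Ex(\psi)$, so $\dim\Ex(\psi)\le3$ by part (1).

As $X'$ is $\Q$-factorial, the normalized graph of $X'\rat X^+$ contains an exceptional prime divisor $E$. Let $F\subseteq\Ex(\psi)$ and $F^+\subseteq\Ex(\psi^+)$ be its images. The map $E\to F\times F^+$ is finite and $\dim E=5$. Hence $\dim F=3$ and $\dim F^+=2$. In particular $F\not\subseteq B'$, so $-K_{X'}$ is $\psi$-ample. Moreover, $X^+$ is smooth at the generic point of $F^+$.

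\emph{Step 2: a rational curve of degree one.} Choose $m>0$ and a Cartier divisor $A$ on $Z$ such that $|-mK_{X'}+\psi^*A|$ is free. Let $\Theta$ be a general member, with transform $\Theta^+$ on $X^+$. The pairs $(X',\frac1m\Theta)$ and $(X^+,\frac1m\Theta^+)$ have the same log discrepancies.

Let $E_1$ be the divisor obtained by blowing up the generic point of $F^+$ in $X^+$. Its center on the sixfold $X$ has dimension at most three, by Lemma~\ref{lem:five}(1). Therefore
$$
4-\tfrac1m\mult_{F^+}\Theta^+=a_{E_1}(X')\ge a_{E_1}(X)\ge3,
$$
that is, $\mult_{F^+}\Theta^+\le m$.

Starting from $X^+$, repeatedly blow up the center of $E$, each time restricting to a neighborhood of its generic point. After finitely many steps $E$ appears as the exceptional divisor of the blow-up of a smooth center in a smooth variety \cite[Lemma~2.45]{KM}. The multiplicity of the proper transform of $\Theta^+$ along the successive centers does not increase. So the last proper transform has degree at most $m$ on a general line $\ell$ in a general fiber of the last blow-up.

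The line $\ell$ is not in the base locus of the transformed linear system. The induced map $h\colon\ell\to F$ thus satisfies $\deg h^*\Theta\le m$. It is nonconstant, because $\ell$ is contracted in $X^+$ and $E\to F\times F^+$ is finite. Its image is contracted by $\psi$, so $-\deg h^*K_{X'}\le1$. Finally, its image contains a point $x\notin B'$. By Lemma~\ref{lem:five}(3), the map $h$ is birational onto a curve of anticanonical degree one that is disjoint from $B'$.

\emph{Step 3: conclusion.} The sixfold $X'\smallsetminus B'$ is smooth, so the space of maps $\P^1\to X'$ has dimension at least $1+6=7$ at $h$ \cite[II.1.2]{Kol96}. All deformations of $h$ land in $\Ex(\psi)$, which has dimension three. Those sending a given point of $\P^1$ to $x$ thus depend on at least four parameters. They give a family of rational curves through $x$ of dimension at least two.

Any limit cycle of this family lies in a fiber of $\psi$ and has anticanonical degree one. All its components have positive degree, and a component through $x$ has degree at least one. So the cycle is reduced, irreducible, and disjoint from $B'$. By bend and break, only finitely many members pass through $x$ and another given point. The curves therefore sweep out a compact threefold $G\subset\psi^{-1}(\psi(x))\smallsetminus B'$.

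Let $V\subseteq Z$ be an affine neighborhood of $\psi(x)$. The map $X'\to T$ is a submersion near $G$. So for small $t\neq0$ we can move $G$ by an isotopy to a $6$-cycle in $\psi^{-1}(V)\cap X_t'\cong V_t$. The cube of an ample class of $X'$ is positive on this cycle. But $V_t$ is affine of dimension five, so $H^6(V_t,\Q)=0$. This contradiction proves the theorem.
\end{proof}

\end{document}
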